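# Redundancy Among the Association Rules of a Dataset Is EXPTIME-Complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** An association rule miner reports the partial implications whose confidence in a dataset reaches a threshold $\gamma$, and many of them follow logically from the others. If each rule is required to follow from a single premise, a minimum-size basis is known, and its members can be recognized in polynomial time. Balcázar showed that rules may also follow from several premises jointly, and asked for methods that reach minimum-size bases under this general entailment. We determine the complexity of that task. For every fixed rational $\gamma\in(0,1)$, deciding whether a rule belongs to the minimum-size basis of an explicitly given dataset is EXPTIME-complete, and even the number of rules in that basis is EXPTIME-hard to compute. On $n$ items both problems take time $2^{\Theta(n)}$, up to a polynomial in the number of transactions, and the lower bound depends on no unproven hypothesis. We also construct datasets of polynomial size in which a redundant rule cannot be inferred from fewer than $2^{\Omega(n)}$ of the other rules.

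## 1. Introduction

An association rule $X\to Y$ says that, among the transactions of a dataset that contain the items $X$, at least a fraction $\gamma$ also contain the items $Y$ [AIS93, Lux91]. Even a small dataset satisfies a great many such rules. One would like to show the user only a *basis*: a subset of the rules, as small as possible, from which all the others follow.

For exact implications, the case $\gamma=1$, the Guigues–Duquenne basis has minimum size [GD86]. For $\gamma<1$ the Armstrong schemes fail, and research has concentrated on rules that follow from *one* other rule, possibly with the help of exact implications [AY01, Kry98, Zak04]. Balcázar [Bal10] proved that the so-called representative rules form a minimum-size basis for single-premise entailment, and gave a corresponding basis for the case with implications. Whether a rule is representative can be tested with a linear number of support counts.

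The same paper found that two rules can entail a third that follows from neither of them alone. It closes by proposing, as a goal, methods for reaching minimum-size bases under entailment from any number of premises. It also conjectures that the threshold bounds the number of premises that can be useful.

The closest later work is by Atserias, Balcázar, and Piceno [AB15, ABP19]. Building on Paris and Simmonds [PS09], they characterize entailment from any number of premises by linear programming duality. They obtain decision procedures that are exponential either in the number of items or in the number of premises. Borchmann [Bor12] decides a related entailment problem in polynomial space. In all these works the premises are listed in the input. In mining, the input is the dataset, and the available premises are all the rules that hold in it. These may be exponentially many, but they come from a single table and are far from arbitrary. The cost of removing redundancy from them has remained undetermined.

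We show that exhaustive computation is optimal for this problem, up to the constant in the exponent. Fix any rational $\gamma\in(0,1)$. Membership of a rule in the minimum-size basis of a dataset is EXPTIME-complete, and needs time $2^{\Omega(n)}$ on datasets with $n$ items and polynomially many transactions (Theorem 5.1). The same lower bound holds for the size of the basis (Theorem 5.2). Both answers are short, so the cost is not that of writing a long output. Treating exact implications separately does not help, because our datasets satisfy no nontrivial implication. The construction also shows that the conjectured bound on the number of premises fails by an exponential margin, at every rational threshold (Corollary 5.3).

Earlier lower bounds for mining itemsets and rules from a table are typically NP- or coNP-hardness results; see [AIP04, BGKM02, BBL20]. For the Guigues–Duquenne basis, recognizing the antecedents is coNP-complete [BK10], and output-polynomial enumeration is impossible unless P = NP [Bab26]. Inverse problems, which ask whether some dataset has prescribed supports, range from NP to NEXP [Cal04, GMSS13]. We know of no earlier unconditional exponential lower bound for recognizing the members of a rule basis of a given dataset.

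The main obstacle is that a reduction cannot choose the premises. It writes down polynomially many transactions, and must then account for every rule they satisfy. Section 3 reduces redundancy to the existence of a certain probability distribution on premises. Section 4 builds a dataset in which such a distribution can use only premises that describe steps of an alternating machine, and must continue along both branches of each universal step. Section 5 draws the consequences.

## 2. Preliminaries

Throughout, $\gamma=a/b$ is a fixed fraction in lowest terms with $0<a<b$, and $d=b-a$. Hidden constants and degrees of polynomials may depend on $\gamma$. The expression $[C]$ is 1 if the condition $C$ is true and 0 otherwise.

The universe $\mathcal U$ has $n$ items. Juxtaposition denotes union, and we omit the braces around single items. A *dataset* $\mathcal D$ is a list of subsets of $\mathcal U$, called transactions. Repeated transactions are written out, and $|\mathcal D|$ is the length of the list. The *support* $s(X)$ is the number of transactions that contain $X$.

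A *rule* is an expression $X\to Y$ with $X\cap Y=\emptyset$ and $Y\neq\emptyset$. It *holds* in $\mathcal D$ if $s(XY)\ge\gamma s(X)$. We write $\mathcal R(\mathcal D)$ for the set of rules that hold in $\mathcal D$.

**Definition 2.1.** A set of rules $\Sigma$ *entails* a rule $r$ if $r$ holds in every dataset in which all the rules of $\Sigma$ hold. A *basis* of $\mathcal D$ is a subset of $\mathcal R(\mathcal D)$ that entails every rule of $\mathcal R(\mathcal D)$. A rule $r\in\mathcal R(\mathcal D)$ is *redundant* if $\mathcal R(\mathcal D)-\{r\}$ entails it, and *irredundant* otherwise.

The rule $X_1\to Y_1$ *covers* $X_0\to Y_0$ if $X_1\subseteq X_0$ and $X_0Y_0\subseteq X_1Y_1$. This is exactly entailment from one premise [Bal10]. A rule of $\mathcal R(\mathcal D)$ is *representative* if no other rule of $\mathcal R(\mathcal D)$ covers it. To test this for $X\to Y$, it suffices to check the rules $(X-j)\to Yj$ for $j\in X$ and $X\to Yj$ for $j\notin XY$, since any other rule that covers $X\to Y$ covers one of these.

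The *weight* of $r=X\to Y$ on a transaction $Z$ is
$$w_r(Z)=[XY\subseteq Z]-\gamma\,[X\subseteq Z].$$
A rule holds exactly when its weights on the transactions have nonnegative sum. Farkas' lemma therefore gives the following.

**Fact 2.2** ([ABP19], after [PS09]). *$\Sigma$ entails $r_0$ if and only if there are reals $\lambda_r\ge0$, for $r\in\Sigma$, such that $\sum_r\lambda_rw_r(Z)\le w_{r_0}(Z)$ for every $Z\subseteq\mathcal U$.*

We also use two classical theorems. Alternating Turing machines with linear space accept exactly the languages in $\mathrm{DTIME}(2^{O(\ell)})$, where $\ell$ is the input length [CKS81]. Some language in that class is not in $\mathrm{DTIME}(2^{\ell})$ [HS65].

## 3. Redundancy Within a Dataset

This section adapts the analysis of [ABP19] to premises that come from a dataset. It will be convenient to describe a premise by the items that it leaves out.

**Definition 3.1.** Fix a rule $r_0=X_0\to Y_0$. A *pair* is $(A,B)$ with $B\subseteq A\subseteq X_0$ and $A\ne\emptyset$. It stands for the rule
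$$r(A,B)\;=\;(X_0-A)\to(A-B)Y_0,$$
and it is *valid* if this rule holds in $\mathcal D$. A probability distribution $\lambda$ on pairs is *balanced* if
$$\Pr_\lambda[E\subseteq B]\;\le\;\gamma\,\Pr_\lambda[E\subseteq A]\qquad\text{for every nonempty }E\subseteq X_0. \tag{1}$$
We say that $\lambda$ *uses* the pairs to which it gives positive probability.

**Lemma 3.2.**

1. *The rules of the pairs used by a balanced distribution entail $r_0$.*
2. *If $r_0$ is representative and $\Sigma\subseteq\mathcal R(\mathcal D)-\{r_0\}$ entails $r_0$, then there is a balanced distribution that uses at most $|\Sigma|$ pairs, all of them valid.*

*Proof.* For the first part, take any $Z$ and let $E=X_0-Z$. Then
$$w_{r(A,B)}(Z)=[Y_0\subseteq Z]\,[E\subseteq B]-\gamma\,[E\subseteq A].$$
If $E=\emptyset$, this equals $w_{r_0}(Z)$. Otherwise its expectation is at most $0=w_{r_0}(Z)$, by (1). Fact 2.2 applies.

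For the second part, take multipliers $\lambda_r$ from Fact 2.2. The transaction $\mathcal U$ gives $\sum_r\lambda_r\le1$. On $X_0$, and on $\mathcal U-y$ for each $y\in Y_0$, the rule $r_0$ has weight $-\gamma$, the least possible value. Hence $\sum_r\lambda_r=1$, and every $r=X\to Y$ with $\lambda_r>0$ has weight $-\gamma$ on all these transactions. This means that $X\subseteq X_0$ and $Y_0\subseteq Y$. Moreover $X\ne X_0$, because $r$ does not cover $r_0$.

Associate with $r$ the pair $A=X_0-X$, $B=X_0-XY$. It is valid, since $r$ covers $r(A,B)$. For nonempty $E\subseteq X_0$, the inequality of Fact 2.2 at $Z=\mathcal U-E$ is precisely (1). ∎

A routine induction now identifies the basis that we have to compute.

**Proposition 3.3.** *The irredundant rules form a basis of $\mathcal D$, and it is contained in every basis.*

*Proof.* Every basis contains the irredundant rules by definition. A redundant rule is either covered by another rule of $\mathcal R(\mathcal D)$ or, by Lemma 3.2, entailed by rules of $\mathcal R(\mathcal D)$ with smaller antecedents. In both cases each premise has a smaller antecedent, or the same antecedent and a larger consequent. By induction along this order, the irredundant rules entail all of $\mathcal R(\mathcal D)$. ∎

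We call this *the minimum-size basis* and denote it by $\mathcal B_{\min}(\mathcal D)$.

**Proposition 3.4.** *Membership of $X_0\to Y_0$ in $\mathcal B_{\min}(\mathcal D)$ can be decided in time $2^{O(|X_0|)}(n|\mathcal D|)^{O(1)}$. The whole basis can be computed in time $2^{O(n)}|\mathcal D|^{O(1)}$.*

*Proof.* Check that the rule holds and is representative, and list the valid pairs. By Lemma 3.2, it remains to test the feasibility of a linear program with at most $3^{|X_0|}$ variables and $2^{O(|X_0|)}$ constraints. There are fewer than $3^n$ rules in all. ∎

The gain over the representative rules can be exponential.

**Example 3.5.** Let $\gamma=1/2$, let $n$ be even, and let $\mathcal D$ consist of the $n$ subsets of size $n-1$. A rule $X\to Y$ with $i=n-|X|$ and $j=n-|XY|$ holds if and only if $2j\ge i$. All rules with $i=2j>0$ are representative, and there are $\sum_{j\geq1}\binom n{2j}\binom{2j}j=\Theta(3^n/\sqrt n)$ of them.

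Now take any rule that holds and has $X\ne\emptyset$. Let $A=X$, and let $B$ be a uniformly random subset of $X$ of size $\max(0,n/2-j)$, which is at most $|X|/2$. These pairs are valid and the distribution is balanced. So $\mathcal B_{\min}(\mathcal D)$ consists only of the $\binom n{n/2}<2^n$ rules $\emptyset\to Y$ with $|Y|=n/2$.

## 4. Datasets That Simulate Computations

### 4.1. Safe Sets of Words

Let $\Phi(x,y,z)$ be a formula in conjunctive normal form (CNF) whose variables are the bits of three words $x,y,z\in\{0,1\}^m$.

**Definition 4.1.** A set $S$ of words is *safe* for $\Phi$ if for every $x\in S$ there are $y,z\in S$ with $\Phi(x,y,z)$. The formula $\Phi$ is *stationary* if there is a probability distribution on its satisfying triples whose three marginals coincide.

The next lemma is a standard encoding of alternation, arranged so that no initial state has to be specified.

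**Lemma 4.2.** *Let $L\in\mathrm{DTIME}(2^{O(\ell)})$. From an input of length $\ell$ one can compute in polynomial time a CNF $\Phi$ with $m=O(\ell)$ such that $\Phi$ is stationary if the input is in $L$, and has no nonempty safe set otherwise.*

*Proof.* Take a one-tape alternating machine for $L$ that uses linear space, in which each nonhalting configuration has two successors, possibly equal. If it accepts, it has an accepting computation tree of depth at most some $D=2^{O(\ell)}$. A *position* is a configuration together with a counter in $\{0,\dots,D\}$. Let $c_*$ be the initial configuration with counter 0. Let $G(c,c',c'')$ hold in exactly these cases:

- $c$ is accepting, and $c'=c''=c_*$;
- $c$ is universal with counter $i<D$, and $c',c''$ are its two successors, in either order, with counter $i+1$;
- $c$ is existential with counter $i<D$, and $c'=c''$ is one of its successors, with counter $i+1$.

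If the machine accepts, the positions of an accepting tree form a safe set for $G$. Conversely, consider a nonempty safe set for $G$. By downward induction on the counter, each of its positions is the root of an accepting tree. Following successors inside the set, we reach an accepting position and then $c_*$. So the machine accepts.

The relation $G$ is symmetric in its last two arguments and has a circuit of size $O(\ell)$. Let a word consist of three positions followed by one bit per gate of this circuit. The CNF $\Phi(x,y,z)$ says that the gate bits of $x$ describe a correct evaluation with output 1, that the first position of $y$ is the second of $x$, and that the first position of $z$ is the third of $x$. The first positions of the words in a safe set for $\Phi$ form a safe set for $G$. This settles the inputs outside $L$.

For an input in $L$, take a nonempty safe set for $G$. For each $c$ in it, choose $c^0,c^1$ in it with $G(c,c^0,c^1)$. Let $\pi$ be a stationary distribution of the finite Markov chain that moves from $c$ to $c^0$ or $c^1$ with equal probability. Let $\langle c,\epsilon\rangle$ be the word with positions $(c,c^\epsilon,c^{1-\epsilon})$ and correct gate bits. Draw $c$ from $\pi$, and draw independent fair bits $\epsilon,\epsilon'$. The triple
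$$\bigl(\langle c,\epsilon\rangle,\ \langle c^\epsilon,\epsilon'\rangle,\ \langle c^{1-\epsilon},\epsilon'\rangle\bigr)$$
satisfies $\Phi$, and its three components have the same distribution. ∎

### 4.2. A Schedule of Registers

The words will be stored in a constant number of registers, which follow a cyclic schedule that depends only on $\gamma$. Put
$$K=2a^2,\qquad T=2b\,(aK+a^2).$$
The elements of $\mathbb Z_T$ are called *instants*, and those of $P=\{1,\dots,K\}\times\mathbb Z_T$ are called *registers*. The register $(k,u)$ is

- *present* at the $bk$ instants of the interval $[u-dk,\,u+ak)$, and
- *active* at the last $ak$ of these, namely those of $[u,\,u+ak)$.

Let $A_\tau$ and $B_\tau$ be the sets of registers that are present and active, respectively, at instant $\tau$. The registers with $k=1$ show that $A_\tau\not\subseteq A_{\tau'}$ for $\tau\ne\tau'$.

The schedule has two properties. The first is that it is balanced.

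**Lemma 4.3.** *For every nonempty $Q\subseteq P$,*
$$|\{\tau: Q\subseteq B_\tau\}|\le\gamma\,|\{\tau:Q\subseteq A_\tau\}|.$$

*Proof.* We may assume that the registers of $Q$ have a common active instant. All their intervals lie at distance less than $bK$ from it, and $T>2bK$, so we may treat them as intervals of integers. Let $[u,u+e)$ be the intersection of the active intervals. Every $(k,u')\in Q$ has $u'\le u$ and $ak\ge e$. It is therefore present throughout $[u-\lceil de/a\rceil,\,u+e)$, an interval of length at least $e+de/a=e/\gamma$. ∎

The second property is a form of rigidity. Define $v_\tau\in\mathbb Q^P$ by
$$v_\tau(p)=b\,[p\in B_\tau]-a\,[p\in A_\tau].$$
Its entries are $d$ on $B_\tau$, $-a$ on $A_\tau-B_\tau$, and 0 elsewhere. Since $d\cdot ak=a\cdot dk$, we have
$$\sum_\tau v_\tau=0,\qquad\text{and}\qquad\sum_u v_\tau(k,u)=0\ \text{ for all }\tau,k. \tag{2}$$

**Lemma 4.4.** *A linear combination of the vectors $v_\tau$ that vanishes outside $A_\sigma$ is a multiple of $v_\sigma$.*

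*Proof.* By rotation, assume $\sigma=0$. Let the combination be $\sum_\tau c_\tau v_\tau$, and put $C_j=c_1+\dots+c_j$ for $0\le j<T$. For $k\in\{1,2\}$ and $0\le j<T-bk$, the register that is present exactly at $j+1,\dots,j+bk$ lies outside $A_0$. Its entry is zero, so
$$d\,C_{j+bk}-b\,C_{j+dk}+a\,C_j=0.$$
Let $\Pi(\zeta)=d\zeta^b-b\zeta^d+a$. Define a linear functional $\Lambda$ on the polynomials of degree less than $T$ by $\Lambda(\zeta^j)=C_j$. We have just shown that $\Lambda$ vanishes on those multiples of $\Pi(\zeta)$ and of $\Pi(\zeta^2)$ that have degree less than $T$.

Suppose that a complex number $\zeta$ satisfies $\Pi(\zeta)=\Pi(\zeta^2)=0$. Then $\zeta\neq0$, and $\xi=\zeta^a$ and $\xi'=\zeta^{-d}$ satisfy $d\xi+a\xi'=d\xi^2+a\xi'^2=b$. Hence
$$ad\,(\xi-\xi')^2=b\,(d\xi^2+a\xi'^2)-(d\xi+a\xi')^2=0.$$
Thus $\xi=\xi'=1$, and $\zeta=1$ because $a$ and $d$ are coprime. Since $\Pi''(1)=abd\ne0$, the greatest common divisor of $\Pi(\zeta)$ and $\Pi(\zeta^2)$ divides $(\zeta-1)^2$.

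For $0\le j\le T-3$ we can therefore write
$$\zeta^j(\zeta-1)^2=U_1(\zeta)\,\Pi(\zeta)+U_2(\zeta)\,\Pi(\zeta^2),\qquad\deg U_2<b.$$
As $T\ge3b$, the second summand has degree less than $T$, and then so does the first. Applying $\Lambda$ gives $C_{j+2}-2C_{j+1}+C_j=0$. So $c_1=\dots=c_{T-1}$, and by (2) the combination equals $(c_0-c_1)v_0$. ∎

We next cut $\mathbb Z_T$ into $4b$ consecutive intervals, called *blocks*. They are alternately *long*, with $aK$ instants, and *short*, with $a^2$ instants. The *end* of a block consists of its last $a$ instants. We write $J'$ and $J''$ for the two blocks that follow $J$.

A register *belongs* to a block if its active interval lies inside that block. A register that belongs to no block is *idle*. Let $p_J$ be the register whose active interval is exactly $J$; it has $k=K$ or $k=a$.

At every instant in the end of $J$, both $p_J$ and $p_{J'}$ are present, because $p_{J'}$ appears at least $da\ge a$ instants before $J'$ starts. If $J$ is long, then $p_{J''}$ is present too, because $dK\ge a^2+a$.

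**Example 4.5.** For $\gamma=1/2$ we have $K=2$ and $T=12$. Take $J=\{0,1\}$, $J'=\{2\}$, and $J''=\{3,4\}$. The registers that belong to $J$ are $(1,0)$, $(1,1)$, and $p_J=(2,0)$. At instant 1, which is the end of $J$, the registers $p_{J'}=(1,2)$ and $p_{J''}=(2,3)$ are present but not yet active.

### 4.3. Snapshots

Fix a CNF $\Phi$ on words of $m$ bits. We use one item per register, and two more for each of its bits:
$$V=P\ \cup\ \bigl(P\times\{1,\dots,m\}\times\{0,1\}\bigr).$$
For a register $p$ and a word $x$, let $I(p,x)=\{p\}\cup\{(p,i,x_i):1\le i\le m\}$. In the rest of Section 4, pairs are taken with $X_0=V$.

**Definition 4.6.** Assign a word $x_p$ to each register $p\in A_\tau$. The resulting *snapshot at $\tau$* is the pair
$$A=\bigcup_{p\in A_\tau}I(p,x_p),\qquad B=\bigcup_{p\in B_\tau}I(p,x_p).$$
We say that $p$ *stores* $x_p$. The snapshot is *legal* if:

- (L1) present registers that belong to the same block store the same word;
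- (L2) if $\tau$ is in the end of a short block $J$, then $x_{p_{J'}}=x_{p_J}$;
- (L3) if $\tau$ is in the end of a long block $J$, then $\Phi(x_{p_J},x_{p_{J'}},x_{p_{J''}})$.

For each $\tau$, legality is expressed by a CNF $\Phi_\tau$ in the stored bits, of size polynomial in $m$ and the size of $\Phi$. Let $\mathcal F$ be the family of the following *forbidden* sets:

- (F1) the sets $\{(p,i,0),(p,i,1)\}$;
- (F2) the subsets of $P$ that are contained in no $A_\tau$;
- (F3) for each $\tau$ and each clause of $\Phi_\tau$, the set formed by $A_\tau$ and the items $(p,i,\epsilon)$ that represent the negations of the literals of the clause.

This family has polynomial size, since $P$ has constant size. The sets $A_\tau$ are pairwise incomparable, so a snapshot $(A,B)$ is legal if and only if $A$ contains no forbidden set.

The key step is that a single equation between counts singles out the snapshots among the remaining pairs.

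**Lemma 4.7.** *One can compute, in time polynomial in $m$, a list $\mathcal E$ of nonempty subsets of $V$ that includes every singleton and has the following property. Let $f(A)$ be the number of entries of $\mathcal E$ contained in $A$. If $(A,B)$ is a pair and $A$ contains no set of type (F1) or (F2), then*
$$f(B)=\gamma f(A)\quad\text{if and only if}\quad(A,B)\text{ is a snapshot.}$$

*Proof.* For $p\in P$, let $h_p(A)=[p\in A]$, and let $\kappa_p(A)$ be the number of items $(p,i,\epsilon)$ in $A$ divided by $m$. We use a set $\Psi$ of functions, called *features*, each of which has a register as its *owner*:

- for each $p\in P$, the features $h_p$, $\kappa_p$, and $\kappa_p^2$, with owner $p$;
- for each $u\in\mathbb Z_T$, the feature $h_{(1,u)}h_{(2,u-1)}$, with owner $(1,u)$.

Associate with a pair $(A,B)$ the vector $\eta\in\mathbb Q^\Psi$ given by $\eta(\psi)=b\,\psi(B)-a\,\psi(A)$.

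The register $(2,u-1)$ is present whenever $(1,u)$ is present, and active whenever $(1,u)$ is active. Hence, on both components of a snapshot, each feature with owner $p$ equals $h_p$. A snapshot at $\tau$ thus has $\eta=\hat v_\tau$, where $\hat v_\tau(\psi)$ is the entry of $v_\tau$ at the owner of $\psi$. Let $\mathcal S$ be the span of the vectors $\hat v_\tau$. It does not depend on $m$.

*Construction of $f$.* By (2), the all-ones vector lies in $\mathcal S^\perp$. By adding multiples of it, we obtain vectors $\omega_0,\dots,\omega_q$ with positive integer entries that span $\mathcal S^\perp$ and depend only on $\gamma$.

On the pairs under consideration, all features take values in $[0,1]$, by (F1). So each $m^2\langle\omega_j,\eta\rangle$ is an integer of absolute value less than a suitable integer $M=O(m^2)$. Put
$$f=\sum_{j=0}^qM^j\sum_{\psi\in\Psi}\omega_j(\psi)\,m^2\psi .$$
Each function $m^2\psi$ counts the entries contained in its argument for a list of $O(m^2)$ sets of size one or two. Thus $f$ comes from a list $\mathcal E$ of length $m^{O(1)}$, which includes all singletons. Furthermore,
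$$b\,f(B)-a\,f(A)=\sum_jM^j\,m^2\langle\omega_j,\eta\rangle .$$
This sum is zero only if all its terms are zero, as one sees by reducing successively modulo $M$. Therefore $f(B)=\gamma f(A)$ if and only if $\eta\in\mathcal S$. In particular, snapshots satisfy the equation.

*The converse.* Suppose $\eta\in\mathcal S$. Then $\eta$ takes the same value on features with the same owner. Fix $p$, and write $\alpha=\kappa_p(A)$ and $\beta=\kappa_p(B)$, so that $0\le\beta\le\alpha\le1$. There are three cases.

- If $p\notin A$, then $\beta=\gamma\alpha$ and $\beta^2=\gamma\alpha^2$. Hence $\alpha=\beta=0$.
- If $p\in A-B$, then $b\beta-a\alpha=-a$. Hence $\alpha=1$ and $\beta=0$.
- If $p\in B$, then $b(1-\beta)=a(1-\alpha)\le a(1-\beta)$. Hence $\alpha=\beta=1$.

Together with (F1), this shows that there are words $x_p$ with
$$A=\bigcup_{p\in A\cap P}I(p,x_p),\qquad B=\bigcup_{p\in B\cap P}I(p,x_p).$$
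In particular $A\cap P\neq\emptyset$. By (F2), $A\cap P\subseteq A_\tau$ for some $\tau$.

The vector $(\eta(h_p))_{p\in P}$ has entries $d$ on $B\cap P$, $-a$ on $(A-B)\cap P$, and 0 elsewhere. By Lemma 4.4 it equals $\theta v_\tau$ for some $\theta\ne0$. So $A\cap P=A_\tau$. If $\theta>0$, comparing signs gives $B\cap P=B_\tau$, and the pair is a snapshot.

If $\theta<0$, then $B\cap P=A_\tau-B_\tau$. In that case $(1,\tau+1)\in B$ and $(2,\tau)\in A-B$. Then $\eta$ has value $d$ on $h_{(1,\tau+1)}$ and value $-a$ on $h_{(1,\tau+1)}h_{(2,\tau)}$. These features have the same owner, a contradiction. ∎

### 4.4. The Dataset

Let $t$ be a new item, let $\mathcal U=Vt$, and let $N\ge1$ be an integer.

**Definition 4.8.** The dataset $\mathcal D_\Phi$ consists of

- one transaction $\mathcal U-E$ for each entry $E$ of $\mathcal E$;
- one transaction $V-F$ for each $F\in\mathcal F$;
- $aN$ copies of $\mathcal U$ and $dN$ copies of $V$.

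Its *target rule* is $r_0=V\to t$.

We take $N=1$ unless stated otherwise. The dataset has $O(m)$ items and is computable from $\Phi$ in polynomial time. The target rule holds, since $s(V)=bN$ and $s(Vt)=aN$.

Let $g(A)$ be the number of forbidden sets contained in $A$. Then
$$s(V-A)=bN+f(A)+g(A),\qquad s((V-B)t)=aN+f(B).$$
Consequently,
$$(A,B)\text{ is valid}\quad\text{if and only if}\quad f(B)\ge\gamma\,\bigl(f(A)+g(A)\bigr). \tag{3}$$
Every legal snapshot is valid, by Lemma 4.7. Any other rule that covers $r_0$ has the form $r(A,\emptyset)$, and fails because $f(A)>0=f(\emptyset)$. So $r_0$ is representative.

### 4.5. Soundness and Completeness

**Theorem 4.9.**

1. *If $\Phi$ is stationary, then $r_0$ is redundant in $\mathcal D_\Phi$.*
2. *If $\Sigma\subseteq\mathcal R(\mathcal D_\Phi)-\{r_0\}$ entails $r_0$, then $\Phi$ has a nonempty safe set with at most $|P|\cdot|\Sigma|$ words.*

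*Proof.* We begin with the first part. Draw $(x,y,z)$ from a distribution on satisfying triples whose three marginals all equal $\mu$. Independently, draw a uniform instant $\tau$, and let $J$ be its block. Form a snapshot at $\tau$ as follows.

- Idle registers store the all-zero word.
- If $J$ is long, the registers of $J'$ store $y$, those of $J''$ store $z$, and those of all other blocks store $x$.
- If $J$ is short, the registers of all blocks store $x$.

This snapshot is legal, hence valid. By Lemma 3.2, it suffices to show that its distribution is balanced.

Let $E\subseteq V$ be nonempty, and let $Q$ be the set of registers mentioned by its items. If $Q$ is contained in no $B_\tau$, the left side of (1) is zero. Otherwise the registers of $Q$ have a common active instant, so those that are not idle all belong to one block. At any instant $\tau$ with $Q\subseteq A_\tau$, these registers store a common word with distribution $\mu$, and the idle ones store zero. So the conditional probability of $E\subseteq A$ given $\tau$ is the same number $\pi_E$ for all such instants, and it is zero for the other instants. Also, $E\subseteq B$ exactly when $E\subseteq A$ and $Q\subseteq B_\tau$. Therefore
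$$\Pr[E\subseteq B]=\frac{\pi_E}T\,|\{\tau:Q\subseteq B_\tau\}|,\qquad\Pr[E\subseteq A]=\frac{\pi_E}T\,|\{\tau:Q\subseteq A_\tau\}|,$$
and Lemma 4.3 gives (1).

For the second part, Lemma 3.2 provides a balanced distribution $\lambda$ that uses at most $|\Sigma|$ pairs, all valid. Summing (1) over the entries of $\mathcal E$ shows that the expectation of $f(B)-\gamma f(A)$ is at most zero. By (3), this quantity is at least $\gamma g(A)\ge0$ on every used pair. We draw two conclusions.

First, every used pair has $g(A)=0$ and $f(B)=\gamma f(A)$. By Lemma 4.7, it is a legal snapshot.

Second, (1) is an equality for each entry of $\mathcal E$, and in particular for $E=\{p\}$ with $p\in P$. On snapshots, the event $p\in A$ is the disjoint union of the events $I(p,x)\subseteq A$, and the same is true for $B$. Hence (1) is an equality for every $E=I(p,x)$. It follows that:

$(*)$ *if $p$ stores $x$ in a used snapshot, then $p$ stores $x$ and is active in some used snapshot.*

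For a block $J$, let $S_J$ be the set of words stored by registers of $J$ in used snapshots. We claim that each $x\in S_J$ is stored by $p_J$ in a used snapshot at an instant in the end of $J$.

Among the registers of $J$ that store $x$ in some used snapshot, choose one whose active interval starts latest in $J$. By $(*)$, it stores $x$ in a used snapshot at an instant $\tau\in J$ at which it is active. Suppose that $\tau$ is not in the end of $J$. Then the register $(1,\tau+1)$ belongs to $J$ and is present at $\tau$. By (L1) it stores $x$, and it starts later than the chosen register, which is impossible. So $\tau$ is in the end of $J$, and $p_J$ stores $x$ by (L1). This proves the claim.

If $J$ is short, the claim and (L2) give $S_J\subseteq S_{J'}$. If $J$ is long and $x\in S_J$, the claim and (L3) give words $y\in S_{J'}\subseteq S_{J''}$ and $z\in S_{J''}$ with $\Phi(x,y,z)$. Hence the union of the sets $S_J$ over the long blocks is safe. It is nonempty, because a snapshot at an instant of $J$ stores a word in $p_J$. Each used snapshot contributes at most $|P|$ words to it. ∎

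## 5. The Complexity of Minimum-Size Bases

### 5.1. Recognizing the Rules of the Basis

We can now prove the main result.

**Theorem 5.1.** *Fix a rational $\gamma\in(0,1)$. Given a dataset $\mathcal D$ and a rule $r$, deciding whether $r\in\mathcal B_{\min}(\mathcal D)$ is EXPTIME-complete under polynomial-time many-one reductions. The problem is solvable in time $2^{O(n)}|\mathcal D|^{O(1)}$, and there is a constant $c>0$ such that no deterministic algorithm solves it in time $2^{cn}|\mathcal D|^{O(1)}$.*

*The lower bounds hold even if $r$ is representative, its consequent is a single item, and no rule has confidence 1 in $\mathcal D$.*

*Proof.* The upper bound is Proposition 3.4.

Let $L\in\mathrm{DTIME}(2^{O(\ell)})$. By Lemma 4.2 and Theorem 4.9, an input is outside $L$ exactly when $r_0\in\mathcal B_{\min}(\mathcal D_\Phi)$. Every language in EXPTIME reduces by padding to such an $L$, and EXPTIME is closed under complement. This proves hardness.

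Now choose $L$ outside $\mathrm{DTIME}(2^\ell)$. For large $\ell$, the reduction produces $n\le C\ell$ items, for some constant $C$, and $\ell^{O(1)}$ transactions. An algorithm with $c=1/(2C)$ would decide $L$ in time $2^{\ell/2}\ell^{O(1)}$, a contradiction.

Finally, $\mathcal D_\Phi$ contains the transaction $\mathcal U-j$ for every item $j$. So every rule is violated by some transaction. ∎

The last restriction means that every itemset is closed. The closure-based redundancy of [Bal10] and the relative entailment of [ABP19], taken with respect to the implications of the dataset, then coincide with their plain versions. The lower bounds apply to them unchanged.

Two other modifications leave the lower bounds intact.

*Support thresholds.* Condition (3) does not involve $N$. With $N$ polynomially large, the support of $r_0$ exceeds any fixed fraction of $|\mathcal D_\Phi|$ below $\gamma$. Each premise $r(A,B)$ has at least the support of $r_0$. So imposing such a support threshold does not change whether $r_0$ is redundant.

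*Strict inequalities.* Repeat every transaction $b$ times and add one more copy of $\mathcal U$. Each integer $\Delta=b\,s(XY)-a\,s(X)$ becomes $b\Delta+d$. Exactly the same rules hold, and all of them now have confidence strictly above $\gamma$.

The representative rules of a dataset can be listed using polynomial working space, by testing all rules in turn. Theorem 5.1 shows that this is impossible for $\mathcal B_{\min}(\mathcal D)$ unless PSPACE = EXPTIME.

### 5.2. Computing the Size of the Basis

One might hope at least to compute how many rules are needed, for instance to assess a heuristic basis. This is equally hard. Our datasets satisfy many rules that we have not analyzed, and we cancel them by the classical device of counting fixed points modulo a prime.

**Theorem 5.2.** *Fix a rational $\gamma\in(0,1)$. Computing $|\mathcal B_{\min}(\mathcal D)|$ from $\mathcal D$ is EXPTIME-hard under polynomial-time reductions with one query. It can be done in time $2^{O(n)}|\mathcal D|^{O(1)}$ but, for some $c>0$, not in time $2^{cn}|\mathcal D|^{O(1)}$.*

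*Proof.* The upper bound is again Proposition 3.4. For the lower bounds, let $\rho$ be a prime that divides $b$. We build a dataset $\mathcal D^+$ whose items are $\rho$ disjoint copies $V_1,\dots,V_\rho$ of $V$, a set $W$ of $b$ new items, and $t$. We describe each transaction by the set of items that it *misses*. There are four groups.

1. For each transaction of $\mathcal D_\Phi$ that misses some item of $V$, and each $i$, one transaction that misses the corresponding subset of $V_it$. In addition, $a$ transactions that miss nothing and $d$ that miss only $t$.
2. For any two items $v,v'$ in different copies of $V$, $N_1$ transactions that miss $\{v,v',t\}$.
3. For each $w\in W$, $N_2$ transactions that miss $\{w\}$.
4. For each $w\in W$, $N_3$ transactions that miss $\{w,t\}$.

Each $N_i$ is one more than $b$ times the number of transactions in the first $i$ groups. The dataset has $O(m)$ items and polynomial size. It still has no rule of confidence 1.

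Consider a permutation of order $\rho$ that shifts the copies $V_i$ cyclically, splits $W$ into cycles of length $\rho$, and fixes $t$. It preserves $\mathcal D^+$, and so it preserves $\mathcal B_{\min}(\mathcal D^+)$. Thus $|\mathcal B_{\min}(\mathcal D^+)|$ is congruent modulo $\rho$ to the number of irredundant rules fixed by the permutation. Let $X\to Y$ be a fixed rule that holds in $\mathcal D^+$.

*Case A: $t\in Y$.* If $W\not\subseteq X$, then $s(X)\ge N_3$ and $s(XY)<N_3/b$, so the rule fails. If $W\subseteq X$ but $X$ omits items from two different copies, then $s(X)\ge N_1$ and $s(XY)<N_1/b$, so it fails again. Since $X$ is fixed, the only remaining possibility is the rule
$$r_0^+=V_1\cdots V_\rho W\to t.$$

The same two estimates show that every valid pair for $r_0^+$ lies within a single $V_i$. For such pairs the supports are those of $\mathcal D_\Phi$. Hence the valid pairs for $r_0^+$ are exactly the copies of the valid pairs for $r_0$, and $r_0^+$ is representative. A balanced distribution for $r_0$ can be placed in $V_1$. Conversely, a balanced distribution on valid pairs for $r_0^+$ remains balanced when conditioned on a copy that has positive probability. By Lemma 3.2, $r_0^+$ is irredundant if and only if $r_0$ is.

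*Case B: $t\notin Y$.* Let $i=|W-X|$ and $j=|W-XY|$. Then
$$b\,s(XY)-a\,s(X)=N^*(bj-ai)+\Delta.$$
Here $N^*=N_2$ if $t\in X$, and $N^*=N_2+N_3$ otherwise. The term $\Delta$ is the contribution of the first two groups. It satisfies $|\Delta|<N_2$ and does not depend on the items of $W$ in the rule. Since the rule holds, $bj\ge ai$.

If $bj=ai$, then $(i,j)$ is $(0,0)$ or $(b,a)$. The latter is impossible, because $\rho$ divides $j$ for a fixed rule and does not divide $a$. So $W\subseteq X$. The pairs $(W,B)$ with $|B|=a$ are then valid for $X\to Y$, by the displayed formula, and the uniform distribution on them is balanced. The rule is redundant.

If $bj>ai$, the rule still holds after all the items of $V_1\cdots V_\rho$ are placed in its consequent. It can therefore be representative only if they are already there. At most $3^{b+1}$ rules have this form, and their antecedents have at most $b+1$ items. By Proposition 3.4, we can count in polynomial time how many of them fall under this subcase and are irredundant. Call this number $e$.

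Altogether,
$$|\mathcal B_{\min}(\mathcal D^+)|\equiv e+[\,r_0\in\mathcal B_{\min}(\mathcal D_\Phi)\,]\pmod\rho .$$
One value of the size thus decides the instance of Theorem 5.1. The number of items has grown only by a constant factor, so both lower bounds follow. ∎

By binary search, deciding whether a dataset has a basis with at most a given number of rules, written in binary, is EXPTIME-complete under polynomial-time Turing reductions.

### 5.3. The Number of Premises

An entailment is *proper* if none of its premises can be omitted. It was conjectured in [Bal10] that there is no proper entailment from more than $k$ premises when $\gamma<k/(k+1)$. Small counterexamples are easily obtained from Lemma 3.2. For example, at $\gamma=1/3$ the three rules $\emptyset\to v_iv_jt$, for $1\le i<j\le3$, entail $v_1v_2v_3\to t$, and no two of them do.

Our construction gives much more. Exponentially many premises can be necessary even if we may choose them freely among all the rules of a small dataset.

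**Corollary 5.3.** *Fix a rational $\gamma\in(0,1)$. For infinitely many $n$ there is a dataset with $n$ items and $n^{O(1)}$ transactions in which some rule is redundant, but every set of other rules of the dataset that entails it has $2^{\Omega(n)}$ members.*

*Proof.* Let $\Phi(x,y,z)$ say that $y=z=x+1$ modulo $2^m$. Each bit of $x+1$ is the exclusive or of a bit of $x$ with the conjunction of the lower bits, so $O(m^2)$ clauses suffice. A uniformly random $x$ shows that $\Phi$ is stationary. Its only nonempty safe set is $\{0,1\}^m$. By Theorem 4.9, $r_0$ is redundant in $\mathcal D_\Phi$ and needs at least $2^m/|P|$ premises. ∎

## 6. Discussion

Passing from one premise to arbitrarily many can shrink a basis by an exponential factor, as Example 3.5 shows. It also takes the recognition of its rules from polynomial time to EXPTIME-completeness. Thus no sound pruning test that runs in polynomial time on the dataset and the rule can always reach the minimum size, whatever deduction schemes it uses. This holds at every rational threshold below 1, and it contrasts with the coNP bound for the Guigues–Duquenne basis at threshold 1.

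These are worst-case statements in terms of the size of the dataset. Our datasets satisfy exponentially many rules, so the results do not exclude algorithms that are efficient in terms of the number of mined rules. The polynomial in Lemma 4.7 has a large degree, which we have not tried to optimize.

Hard instances must also lie close to the threshold. Suppose that a representative rule has *margin* $\delta>0$, in the sense that $s(XY)-\gamma s(X)\ge\delta|\mathcal D|$. For each $j\in X$, the rule $(X-j)\to Yj$ fails, so more than $\delta|\mathcal D|/\gamma$ transactions contain $X-j$ but not $j$. These sets of transactions are disjoint, and hence $|X|<\gamma/\delta$. (The same argument bounds the size of the free sets of [BBR03].) By Proposition 3.4, redundancy of rules with margin $\delta$ is decidable in time $2^{O(1/\delta)}(n|\mathcal D|)^{O(1)}$. In particular, it is decidable in polynomial time for rules whose relative support, and whose excess of confidence over $\gamma$, are bounded below by positive constants.

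Two questions remain open. The first is how well $|\mathcal B_{\min}(\mathcal D)|$ can be approximated: the proof of Theorem 5.2 works modulo a prime and gives no multiplicative gap. The second is whether the lower bounds extend to irrational thresholds. Our construction relies on exact equality in (1), and a different argument seems to be needed there.
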